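\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\pa}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Versal flag varieties and Demazure operators]
{Chow rings of versal flag varieties\\ by Demazure operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yagita's presentation of the mod $p$ Chow ring
of the versal complete flag variety of a group of type $(I)$. Demazure
operators produce the relations from the dimension of the variety, and
one Steenrod operation shows that there are no others.
\end{abstract}

\section{Introduction}

Let $G$ be a split semisimple group of rank $\ell$ over a field $k$ of
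characteristic zero, with a split maximal torus $T$ and a Borel subgroup
$B\supset T$. Let $\bG$ be a versal $G$-torsor over $k$ (see \S 4), and
put $X=\bG/B$. By Karpenko and Merkurjev (see [Ka1]), the ring map
\[ S(t)=\bZ[t_1,\dots,t_\ell]=CH^*(BB)\longrightarrow CH^*(X) \]
is onto. We want to find its kernel modulo a fixed prime $p$.
All degrees are codimensions, so that $\deg t_i=1$.

The $p$-local motive of $X$ is a sum of Tate twists of one motive
$R(\bG)$, the generalized Rost motive ([Pe-Se-Za], [Se-Zh]). Its Chow
group is a direct summand of that of $X$. When we name a basis of
$CH^*(R(\bG))/p$ by polynomials, we mean their projections to this
summand. No ring structure on it is asserted.

Yagita [Ya1] gives two complete computations. The first is essentially
due to Petrov [Pe].

\begin{thm}
Let $(G,p)=(SO(2\ell+1),2)$, and let $c_i$ be the $i$-th elementary
symmetric function of $t_1,\dots,t_\ell$. Then
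\[ CH^*(R(\bG))/2\cong\Lambda(c_1,\dots,c_\ell),\qquad
   CH^*(X)/2\cong S(t)/(2,c_1^2,\dots,c_\ell^2). \]
\end{thm}

The second, our main subject, concerns Chow rings with torsion. Call $G$
of \emph{type $(I)$} if it is simply connected and the algebra
$CH^*(G)/p$ has exactly one generator.

\begin{thm}
Let $G$ be of type $(I)$. Then $2p-2\le\ell$, and there are homogeneous
$b_1,\dots,b_\ell\in S(t)$, generating the kernel of
$S(t)/p\to CH^*(G/B)/p$, such that
\[ CH^*(R(\bG))/p\cong\bZ/p\{1,b_1,\dots,b_{2p-2}\}, \]
\[ CH^*(X)/p\cong S(t)/(p,\ b_ib_j,\ b_k\mid 1\le i,j\le 2p-2<k\le\ell). \]
The torsion ideal of $CH^*(X)_{(p)}$ is generated by
$b_1,b_3,\dots,b_{2p-3}$.
\end{thm}

{\bf Remark.} This is Theorem 1.2 of [Ya1], with the basis element $1$
and the range of $i,j$ as in Corollary 9.5 there. The partial results of
[Ya1] on other groups are not discussed here.

\medskip
The proof in [Ya1] identifies $R(\bG)$ with the motive $R_2$ of Rost and
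Voevodsky, using [Pe-Se-Za] and the splitting lemma of [Vi-Za]. It then
imports the Chow groups of $R_2$ and the injectivity of the restriction
map on its algebraic cobordism ([Me-Su], [Vi-Ya], [Ya2]; see also
[Ka-Me]). Finally it locates the $b_i$ in $BP^*(G/T)$ by means of Morava
$K$-theory. In related work, Petrov and Semenov [Pe-Se1] connected the
known Chow groups of $R_2$ with the degrees of the $b_i$, and Karpenko
[Ka2] identified $CH^*(X)$ with the graded Grothendieck ring for $G_2$,
$F_4$ and $E_6$.

We use neither $R_2$ nor any generalized cohomology theory. The Chow
groups of $R(\bG)$ come out of the proof, and the motivic decomposition
is needed only for the assertions about $R(\bG)$ itself. The other inputs
are three classical facts on compact Lie groups, listed in \S 2.

The argument is as follows. Polynomials of degree greater than $\dim X$
vanish on $X$, and so do their images under Demazure operators. This kills
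the products $b_ib_j$ of degree greater than $p^2-1$. A certain Demazure
operator $\theta$ behaves like a derivation with $\theta b_j=b_{j-2}$, and
it carries the vanishing down to all products. For independence, the
$b_{2i}$ are detected in $CH^*(G/B)$ after division by $p$, and the
$b_{2i-1}$ are detected in the same way after applying $P^1$.

The tools have earlier sources. The product formula of \S 3 is the
coproduct of the nil-Hecke ring [Ko-Ku], whose action on motives of flag
varieties is studied in [Ne-Pe-Se-Za]. The operator $\theta$ is a
polynomial form of the coaction of $CH^*(G)$ used in [Pe-Se2]. Lemma 3.2
corresponds to the bound by the dimension of $R(\bG)$ in Lemma 5.4 of
[Ya1]. Division by $p$ is Toda's description of the Bockstein [Tod], and
its composite with $P^1$ replaces Yagita's division by $v_1$. What we add
is the observation that the dimension bound and $\theta$ already give all
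the relations.

In \S 2 we collect the facts on $G/B$, and in \S 3 we prove three lemmas
on Demazure operators. Versal flag varieties enter in \S 4. Theorems 1.1
and 1.2 are proved in \S 5 and \S 6. One generator for $(E_6,3)$ needs a
separate computation, which is done in \S 7.

\section{Lie groups and their flag manifolds}

Let $\rho:S(t)\to CH^*(G/B)$ be the characteristic map. Its target is
torsion free, and $\rho\otimes\bQ$ is onto. Put
\[ S=S(t)/p,\qquad H=CH^*(G/B)/p,\qquad I=\ker(S\to H),\qquad
   \bar S=S/I\subset H. \]
We write $S_n,H_n,\dots$ for homogeneous parts, $S_+$ for the ideal of
positive degree, and $V=I/S_+I$ for the space of generators of $I$.
The Steenrod operation $P^1$ on mod $p$ Chow rings [Bro] is a derivation
with $P^1t=t^p$ for divisors $t$. Hence it acts on $S$, $I$ and $V$.

The ideal $I$ is generated by a regular sequence of length $\ell$, and $H$
is a free $\bar S$-module with $H/S_+H=CH^*(G)/p$ [Kac]. For simply
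connected $G$, these generators of $I$ are the transgression images of the
odd generators of $H^*(G;\bZ/p)$. For simple $G$ of type $(I)$ we use the
following facts.

\medskip
{\bf (A)} ([Kac], [Mi-Tod].) The $\bar S$-module $H$ has a basis
$1,y,\dots,y^{p-1}$ with $\deg y=p+1$. The groups, and the degrees of a
basis of $V$, are
\[ \begin{array}{c|l|l}
 p & d_1,\dots,d_{2p-2} & G\ \text{(with the remaining degrees)}\\ \hline
 2 & 2,3 & G_2,\quad F_4\ (8,12),\quad E_6\ (5,8,9,12),\quad Spin(7)\ (4),\\
   &     & Spin(8)\ (4,4),\quad Spin(9)\ (4,8),\quad Spin(10)\ (4,5,8)\\
 3 & 2,4,6,8 & F_4,\quad E_6\ (5,9),\quad E_7\ (10,14,18)\\
 5 & 2,6,8,12,14,18,20,24 & E_8.
\end{array} \]
Thus $d_{2i}=i(p+1)$ and $d_{2i-1}=d_{2i}-(p-1)$, and each $V_{d_j}$ is a
line. The remaining degrees exceed $p^2-1$, except for the degree $5$ of
$(E_6,3)$.

\smallskip
{\bf (B)} ([Mi-Tod]; for the exceptional groups see also Lemma 2.2 in
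[Du-Zh].) The map $P^1:V_{p^2-p}\to V_{p^2-1}$ is nonzero. This is the
transgression of $Sq^2x_3=x_5$, $P^1x_{11}=x_{15}$ and $P^1x_{39}=x_{47}$
for $p=2,3,5$, where the suffix is the topological degree.

\smallskip
{\bf (C)} ([To1], [To2].) The $p$-part of the torsion index of $G$ is $p$.
Since the torsion index kills the cokernel of $\rho$ [De1], we have
$p\cdot CH^*(G/B)_{(p)}\subset\operatorname{Im}\rho_{(p)}$.

\medskip
A general group of type $(I)$ is $G'\times G''$, where $G'$ is in the
table and $G''$ has $H=\bar S$. So the basis in (A) and the inclusion in
(C) are valid for it too. The cokernel of $\rho_{(p)}$ is therefore
\[ Q=H/\bar S=\bar S\{y,\dots,y^{p-1}\}. \]
For $f\in I$, choose a lift $\tilde f\in S(t)_{(p)}$ and define
\[ \delta:I\to Q,\qquad \delta(f)=[\rho(\tilde f)/p]. \]
This is independent of the lift and $S$-linear, and it is onto by (C).
We have $\delta(f)=0$ if and only if $f$ has a lift in $\ker\rho_{(p)}$.

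\section{Demazure operators}

We recall some standard properties from [De1], [De2], [Br]. For a simple
root $\alpha_i$ with reflection $s_i$, put $\pa_if=(f-s_if)/\alpha_i$ on
$S(t)$. The product of the $\pa_i$ along a word is zero unless the word
is reduced. In that case it depends only on the element $w$ of the Weyl
group, and is written $\pa_w$. For any $G$-torsor $E$, the map
$S(t)\to CH^*(E/B)$ carries $\pa_i$ to $\pi_i^*\pi_{i*}$, where
$\pi_i:E/B\to E/P_i$ is the projection for the minimal parabolic subgroup
$P_i$. The maps $\pa_w:CH^n(G/B)\to\bZ$ with $l(w)=n$ are dual to the
Schubert basis $\sigma_w$.

Let $D=\sum_wS\pa_w$ be the resulting ring of operators on $S$ and $H$.
All powers of $I$ are $D$-stable, and $\delta$ commutes with the $\pa_w$.
For a linear form $\phi$ on $H_n$, put
\[ \pa_\phi=\sum_{l(w)=n}\phi(\sigma_w)\pa_w. \]
It acts on $H_n$ and on $S_n$ as $\phi$.

\begin{lemma}
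For $f,g$ both in $S$ or both in $H$, we have
\[ \pa_\phi(fg)\equiv\sum_{l(u)+l(v)=n}\phi(\sigma_u\sigma_v)\,
   \pa_u(f)\,\pa_v(g)\mod S_+(Df)(Dg). \]
\end{lemma}

\begin{proof}
Iterating
$\pa_i(fg)=\pa_i(f)g+f\pa_i(g)-\alpha_i\pa_i(f)\pa_i(g)$ gives
\[ \pa_w(fg)=\sum_{u,v}a^w_{uv}\,\pa_u(f)\,\pa_v(g),\qquad
   a^w_{uv}\in S(t)_{l(u)+l(v)-l(w)}. \]
This holds in $S(t)\otimes\bQ$, hence in $CH^*(G/B)$. If
$l(u)+l(v)=l(w)$, take $f=\sigma_u$ and $g=\sigma_v$. We find that the
integer $a^w_{uv}$ is the coefficient of $\sigma_w$ in $\sigma_u\sigma_v$.
All other $a^w_{uv}$ are zero or of positive degree.
\end{proof}

Let $N=\dim G/B$, and let $m$ be the top degree of $\bar S$. By (A), we
have $N-m=p^2-1$ for type $(I)$. Define
\[ J=D\cdot S_{>N}, \]
the smallest $D$-stable ideal containing all forms of degree greater
than $N$.

\begin{lemma}
Let $\fa\subset S$ be a $D$-stable ideal. Every homogeneous $f\in\fa$ of
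degree greater than $N-m$ lies in $S_+\fa+J$.
\end{lemma}

\begin{proof}
Take $\tau\in S_m$ and a linear form $\phi$ on $H_m$ with $\phi(\tau)=1$.
Then $\pa_\phi(\tau f)\in J$. Expand it by Lemma 3.1. The terms with
$l(u)<m$ lie in $S_+\fa$, because $\pa_u\tau\in S_+$. The terms with
$l(u)=m$ add up to $\phi(\tau)f=f$.
\end{proof}

Now let $G$ be simple of type $(I)$. Let $\phi$ be the linear form on
$H_{p+1}$ with kernel $\bar S_{p+1}$ and $\phi(y)=1$, and put
\[ \theta=\pa_\phi. \]
This operator lowers degrees by $p+1$, kills $S_{\le p+1}$, and sends $y$
to $1$.

\begin{lemma}\ 
\begin{enumerate}
\item $\theta(fg)\equiv\theta(f)g+f\theta(g)\mod S_+(Df)(Dg)$, in $S$ and
in $H$.
\item $\theta(S_+\fa)\subset S_+\fa$ for every $D$-stable ideal $\fa$ of
$S$ or $H$.
\item $P^1\theta f\equiv\theta P^1f\mod S_+Df$ for $f\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H_n=\bar S_n$ for $n\le p$. So $\phi(\sigma_u\sigma_v)=0$ when
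both $u$ and $v$ have positive length, and (1) follows from Lemma 3.1.
Taking $f$ linear in (1) gives (2).

Apply $P^1$ to $\alpha_i\pa_if=f-s_if$ and cancel $\alpha_i$, which is
nonzero in $S$ for all groups in the table. We get
$[P^1,\pa_i]=-\alpha_i^{p-1}\pa_i$. Hence $[P^1,\theta]=\sum a_u\pa_u$
with $a_u\in S_{l(u)-2}$. This operator kills $S_2$, since $\theta$ kills
$S_2$ and $S_{p+1}$. As $S_2\to H_2$ is onto, $a_u=0$ for $l(u)=2$. This
proves (3).
\end{proof}

\section{Versal flag varieties}

A versal torsor is the generic fiber of $GL_n\to GL_n/G$ for an embedding
$G\subset GL_n$; we take $k$ to be the function field of the base. For any
torsor $\bG$ and $X=\bG/B$, put
\[ J(X)=\ker(S\to CH^*(X)/p). \]

\begin{lemma}
We have $J\subset J(X)\subset I$ and $P^1J(X)\subset J(X)$. If $\bG$ is
versal, then $S(t)\to CH^*(X)$ is onto. If moreover $G$ is of type $(I)$,
then $\delta(J(X))=0$.
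\end{lemma}

\begin{proof}
The ideal $J(X)$ is stable under $D$ and $P^1$, since these operators act
on $CH^*(X)/p$. It contains $S_{>N}$ because $\dim X=N$, and it lies in
$I$ by restriction to $\bar k$.

Let $\bG$ be versal. Since $GL_n$ is open in a representation of $B$, the
ring $CH^*(GL_n/B)$ is a quotient of $CH^*(BB)$. It maps onto $CH^*(X)$ by
localization [Ka1]. Consequently every $f\in J(X)$ has a lift to $S(t)$
which vanishes in $CH^*(X)$. This lift lies in $\ker\rho$.
\end{proof}

For versal $\bG$, the decomposition theorem (Theorem 5.13 and Example 4.7
in [Pe-Se-Za], and [Se-Zh]) reads
\begin{equation}
 M(X)_{(p)}\cong\bigoplus_i
 \bigl(R(\bG)\otimes\bT^{\otimes i}\bigr)^{\oplus\dim\bar S_i},
\end{equation}
where $\bT$ is the Tate motive. The next lemma lets us read off
$CH^*(R(\bG))/p$ from the ring $A=CH^*(X)/p$.

\begin{lemma}
Let $\bG$ be versal. Suppose that for each $r\ge0$ the $\bar S$-module
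$I^rA/I^{r+1}A$ is free on a set $B_r\subset I^r$ of forms. Then
$\bigcup_rB_r$ projects to a basis of $CH^*(R(\bG))/p$.
\end{lemma}

\begin{proof}
By (4.1) the number of elements is correct, so we check independence.
The Bruhat strata of $X\times X$ are affine bundles over $X$. Their
closures therefore span $CH^*(X\times X)$ over $CH^*(X)$, and as
correspondences they act by the $\pa_w$. Thus the projector $e$ onto
$R(\bG)$ acts on $A$ as $\sum a_w\pa_w$ with $a_w\in S_{l(w)}$. Here
$a_1=1$, since $e(1)=1$. So $ef\equiv f\mod S_+I^rA$ for $f\in I^rA$.
A nontrivial relation among the projections, read modulo $S_+I^rA$ for
the least $r$ occurring in it, would give a relation among the elements of
$B_r$. But these form a basis of $I^rA/S_+I^rA$.
\end{proof}

\section{The orthogonal group $SO(2\ell+1)$ and $p=2$}

This case needs only Chern classes and a rank count; compare [Pe] and
[Ka3], where the orthogonal Grassmannians are treated.

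\begin{proof}[Proof of Theorem 1.1]
The standard representation gives a trivial vector bundle on $X$, with
Chern roots $0,\pm t_1,\dots,\pm t_\ell$. Hence the elementary symmetric
functions $p_i$ of $t_1^2,\dots,t_\ell^2$ vanish on $X$, and we have a
surjection
\[ S(t)/(p_1,\dots,p_\ell)\to CH^*(X). \]
The source is free of rank $2^\ell\ell!$. The target has at least the rank
of $CH^*(G/B)$, which is $2^\ell\ell!$. So the map is an isomorphism, and
$p_i\equiv c_i^2\mod 2$.

Here $I=(c_1,\dots,c_\ell)$ [Tod-Wa], and $S$ is free over
$\bZ/2[c_1,\dots,c_\ell]$. So Lemma 4.2 applies, with $B_r$ the set of
products of $r$ distinct $c_i$.
\end{proof}

\section{Groups of type $(I)$}

In the next two lemmas $G$ is simple of type $(I)$. We put $b_0=b_{-1}=0$.

\begin{lemma}
There are $b_j\in I$ spanning $V_{d_j}$, for $1\le j\le2p-2$, such that
\[ \delta b_{2i}=y^i/i!,\qquad \delta b_{2i-1}=0, \]
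\[ P^1b_{2i-1}\equiv b_{2i},\qquad \theta b_j\equiv b_{j-2}\mod S_+I. \]
\end{lemma}

\begin{proof}
Since $\delta$ is onto, we can choose forms $b_{2i}$ with
$\delta b_{2i}=y^i/i!$. Then $b_{2i}$ spans the line $V_{d_{2i}}$, and the
induced map $\delta:V\to Q/S_+Q$ is injective on this line. By Lemma 3.3,
$\theta$ acts on both sides, and $\theta y^i=iy^{i-1}$ in $Q/S_+Q$. Hence
$\theta b_{2i}=b_{2i-2}$ in $V$ for $i\ge2$.

By (B), choose $b_{2p-3}$ with $P^1b_{2p-3}=b_{2p-2}$ in $V$, and put
$b_{2i-1}=\theta^{p-1-i}b_{2p-3}$. Lemma 3.3 (3) gives
$P^1b_{2i-1}=b_{2i}$ in $V$, so $b_{2i-1}$ spans $V_{d_{2i-1}}$. Also
$\theta b_1=\theta b_2=0$, since $\theta$ kills $S_{\le p+1}$.

Finally, $p+1$ does not divide $d_{2i-1}$, so
$\delta b_{2i-1}\in S_+Q=\delta(S_+I)$. Changing $b_{2i-1}$ by an element
of $S_+I$, we obtain $\delta b_{2i-1}=0$.
\end{proof}

\begin{lemma}
The remaining generators $b_k$ of $I$, $2p-2<k\le\ell$, can be chosen in
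$J$. Moreover $I^2\subset J$.
\end{lemma}

\begin{proof}
Each remaining generator lies in $S_+I+J$. This is Lemma 3.2, except in
degree $5$ for $(E_6,3)$, where it is Lemma 7.1 below. So it can be
changed by an element of $S_+I$ to lie in $J$.

Put $L=S_+I^2+J$. By Nakayama's lemma, it remains to show $b_ib_j\in L$
for $i,j\le2p-2$. Suppose not, and take a product $b_ib_j\notin L$ of the
largest degree $d$. By Lemma 3.2 for $\fa=I^2$, we have $d\le p^2-1$.

Consider any product $b_ib_j$ of degree $d$ with $i\le2p-4$. Then
$b_{i+2}b_j\in L$ by maximality. Since $\theta L\subset L$, applying
$\theta$ gives
\begin{equation}
 b_ib_j\equiv-b_{i+2}b_{j-2}\mod L.
\end{equation}
Repeating this step, we may assume that our product has $i=2p-3$ or
$i=2p-2$, and $j\ge1$. Now $d_{2p-3}=p^2-p$ and $d_{2p-2}=p^2-1$. So the
bound on $d$ leaves only $b_{2p-3}b_1$, with $p$ odd. But $p-2$
applications of (6.1) give
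\[ b_1b_{2p-3}\equiv(-1)^{p-2}b_{2p-3}b_1=-b_1b_{2p-3}\mod L. \]
Hence this product is in $L$ too, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Write $G=G'\times G''$ as in \S 2, so that $X=X'\times X''$. The table
shows $2p-2\le\ell$. Take the generators of Lemmas 6.1 and 6.2 for $G'$,
and add generators of the ideal $I$ of $G''$ as further $b_k$. For $G''$
we have $m=N$, so $I\subset J$ by Lemma 3.2 and Nakayama's lemma. Applying
Lemma 4.1 to $X'$ and $X''$, we obtain
\[ (b_ib_j,\ b_k\mid i,j\le2p-2<k)\subset J(X)\subset I. \]
In particular $I^2\subset J(X)$.

For the ring structure, it now suffices to prove the following:
\begin{equation}
 \text{if } f=\sum_{j=1}^{2p-2}f_jb_j\in J(X),\ \text{ then all } f_j\in I.
\end{equation}
By Lemma 4.1, $0=\delta f=\sum f_{2i}\,y^i/i!$ in the free $\bar S$-module
$Q$. So $f_{2i}\in I$. The terms $f_{2i}b_{2i}$ then lie in
$I^2\subset J(X)$, and we may drop them. Since $P^1f\in J(X)$ and
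$\delta b_{2i-1}=0$, we get
\[ 0=\delta(P^1f)=\sum_if_{2i-1}\,\delta(P^1b_{2i-1}). \]
Here $\delta(P^1b_{2i-1})\equiv y^i/i!\mod S_+Q$, so these elements also
form an $\bar S$-basis of $Q$. Hence $f_{2i-1}\in I$, which proves (6.2).

For $A=CH^*(X)/p$, we have shown that $A/IA=\bar S$, that $IA$ is free
over $\bar S$ on $b_1,\dots,b_{2p-2}$, and that $I^2A=0$. Lemma 4.2 gives
the assertion on $R(\bG)$.

It remains to find the torsion. Lift the $b_j$ to $S(t)$, with
$\rho(b_{2i-1})=0$. This is possible because $\delta b_{2i-1}=0$;
denominators are cleared by an integer congruent to $1$ modulo $p$. Let
$s$ run over homogeneous lifts of a basis of $\bar S$. By Nakayama's
lemma, the elements $s$ and $sb_j$, $j\le 2p-2$, span $CH^*(X)_{(p)}$.
The classes $\rho(s)$ and $\rho(sb_{2i})/p$ reduce to a basis of $H$, so
they are linearly independent. Therefore the kernel of
$CH^*(X)_{(p)}\to CH^*(G/B)_{(p)}$ is spanned by the $sb_{2i-1}$. This
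kernel is the torsion ideal, by a transfer argument and because the target
is torsion free.
\end{proof}

{\bf Remark.} For simple $G$ of type $(I)$, the proof shows $J(X)=J$.
Thus every mod $p$ relation is forced by the dimension of $X$.

\section{The exceptional group $E_6$ and $p=3$}

This section uses only \S 2 and \S 3. We number the simple roots and the
fundamental weights $\omega_i$ as in Bourbaki.

\begin{lemma}
For $(G,p)=(E_6,3)$, every element of $I$ of degree $5$ lies in $S_+I+J$.
\end{lemma}

\begin{proof}
Put $h=\omega_1$, the hyperplane class of the Cayley plane $G/P$. The two
Schubert varieties of dimension $9$ in $G/P$ have degrees $9$ and $12$, so
$h^9\in I$. (This is also the relation $h^9=3hw^2$ of [Tod-Wa].) By Lemma
3.2, $h^9$ lies in $S_+I+J$, and then so does $\theta(h^9)$. Since $V_5$
is a line, it suffices to show $\theta(h^9)\notin S_+I$.

The only elements of length $4$ whose operators act nontrivially on
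polynomials in $h$ are $u=s_5s_4s_3s_1$ and $v=s_2s_4s_3s_1$. The classes
$\sigma_u,\sigma_v$ span $CH^4(G/P)$, and their sum is $h^4$. Hence
$\phi(\sigma_v)=-\phi(\sigma_u)$ for the form $\phi$ defining $\theta$.
The fiber $P/B$ is the flag variety of $Spin(10)$, whose mod $3$ Chow ring
is generated by divisors. So $CH^*(G/P)$ generates $H$ as an $S$-module.
As $H_4\ne\bar S_4$, this forces $\phi(\sigma_u)\ne0$.

Applying $s_1,s_3,s_4$ in turn to $h$ gives the weights
\[ \lambda_1=\omega_1,\quad \lambda_2=\omega_3-\omega_1,\quad
   \lambda_3=\omega_4-\omega_3,\quad \lambda_4=\omega_2+\omega_5-\omega_4. \]
Put $\mu=s_5\lambda_4=\omega_2-\omega_5+\omega_6$ and
$\nu=s_2\lambda_4=\omega_5-\omega_2$. Then $\pa_u(h^9)$ and $\pa_v(h^9)$
are the divided differences of the function $x^9$ at
$\lambda_1,\dots,\lambda_4,\mu$ and at $\lambda_1,\dots,\lambda_4,\nu$.
Therefore
\[ \theta(h^9)=\pm\bigl(\eta(\mu)-\eta(\nu)\bigr), \]
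where $\eta(x)$ is the coefficient of $z^5$ in
$(1-xz)^{-1}\prod_{i=1}^4(1-\lambda_iz)^{-1}$.

Restrict to the subgroup $SL_5$ with simple roots
$\alpha_1,\alpha_3,\alpha_4,\alpha_5$, that is, put $\omega_2=\omega_6=0$.
Then $\lambda_1,\dots,\lambda_4,\mu$ become the five standard weights, and
$\nu=-\mu$. The flag variety of $SL_5$ lies in $G/B$, so $I$ restricts
into the ideal of the elementary symmetric functions $e_2,\dots,e_5$ of
these weights. The degree $5$ part of $S_+I$ thus restricts into
$(e_2,e_3,e_4)$. It vanishes at the point
\[ (\lambda_1,\lambda_2,\lambda_3,\lambda_4,\mu)
   =(\zeta,\zeta^2,\zeta^3,\zeta^4,1), \]
where $\zeta$ is a primitive fifth root of unity in characteristic $3$.
At this point $\eta(\mu)$ and $\eta(\nu)$ are the coefficients of $z^5$ in
\[ \frac1{1-z^5}\qquad\text{and}\qquad\frac{1-z}{(1+z)(1-z^5)}, \]
namely $1$ and $-1$. So $\theta(h^9)$ takes the value $\pm2\ne0$.
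\end{proof}

\end{document}
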